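\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\nn}[1]{{\bf\##1}}
\begin{document}
\begin{center}
{\large\bf PROJECTIVE VARIETIES WITH}\\[8pt]
{\large\bf EQUIVALENT HYPERPLANE SECTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} The problem of Fubini and Fano is to find the
projective varieties whose general hyperplane sections are projectively
equivalent. We characterise them by a group action when they are smooth, of
dimension three or of any even dimension. The same answer holds in the odd
dimensions beyond three unless the monodromy has type $D$ or $E$, and for
singular varieties whose dual is not a hypersurface.}

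\section{Statement of results}\label{results}
\renewcommand{\arraystretch}{1.2}
\begin{center}\small\begin{tabular}{|l|l|l|l|}\cline{2-4}
\multicolumn{1}{c|}{}&Variety $X$&Extension $Z$&Group $G$\\ \hline\hline
\nn1&a cone with vertex $p$&$X$&$\{x\mapsto x+\lambda(x)p\}$\\ \hline
\nn2&$C\times\PP^m$, any $C\subset\PP^a$, $m\geq a$&$X$&$\GL_{m+1}$\\ \hline
\nn3&a smooth rational normal scroll&$\PP^1\times\PP^{\deg X-1}$
    &$\GL_2\times\GL_{\deg X}$\\ \hline
\nn4&the quintic del Pezzo threefold&$\Gr(2,5)$&$\GL_5$\\ \hline
\nn5&the flag threefold in $\PP^7$&$\PP^2\times\PP^2$&$\GL_3\times\GL_3$\\ \hline
\nn6&$\mathrm{IG}(2,6)\subset\PP^{13}$&$\Gr(2,6)$&$\GL_6$\\ \hline
\nn7&$F_4/P_4\subset\PP^{25}$&the Cayley plane&$E_6$\\ \hline
\end{tabular}\end{center}\renewcommand{\arraystretch}{1}
Say that a complex projective variety has {\em equivalent sections\/} if any two
of its general hyperplane sections are projectively equivalent. All the
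varieties $X$ above have this property, and for the same reason. Each is a
linear section of a variety $Z$ on which $G$ acts, and $G$ carries any general
hyperplane of the span of $X$ to any other. For \nn3 this comes from Kronecker's
classification of pencils, and for \nn4--\nn7 from the prehomogeneous spaces
listed in~\cite{sk}.

Entry \nn2 shows that there can be no list of such varieties in the usual
sense. Nor can one always take $Z=X$. The automorphism groups of \nn4--\nn7, and
of the scroll $\PP^1\times\PP^1\subset\PP^7$, have no dense orbit on hyperplanes.
What one can ask is whether equivalent sections always arise from some pair
$(Z,G)$.

Throughout, $V$ is a complex vector space of dimension $N+1$, and
$X\subsetneq\PP(V)$ is an irreducible variety of dimension $n\geq2$ that spans
$\PP(V)$. Write $\PP^*=\PP(V^*)$. Let $X^\vee\subset\PP^*$ be the dual variety
and $\nu:W\to X^\vee$ its normalisation. We say that $X^\vee$ has a
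{\em cuspidal edge\/} if $\nu:W\to\PP^*$ fails to be an immersion along a
divisor. We call $X^\vee$ {\em linearly normal\/} if $V\to H^0(W,\OO(1))$ is
onto. If $X$ is smooth, $n$ is odd, $X^\vee$ is a hypersurface, and the
monodromy group of the hyperplane sections is finite, then the vanishing cycles
form an irreducible root system of type $A$, $D$, or~$E$ (see
\cite[\S4.4]{d}). We call this the {\em type\/} of~$X$, counting $D_3$
as~$A_3$.

\begin{theorem}\label{main} Suppose that one of the following holds:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{\rm(a)}] $X$ is smooth, and $n$ is even or $n=3$;
\item[{\rm(b)}] $X$ is smooth, $n$ is odd, and $X$ is not of type $D$ or $E$;
\item[{\rm(c)}] $X$ has arbitrary singularities, and $X^\vee$ is not a
hypersurface, or has no cuspidal edge, or is linearly normal.
\end{itemize}
Then $X$ has equivalent sections if and only if there are a finite-dimensional
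space $U\supset V$, a connected algebraic group $G\subset\GL(U)$, and a
$G$-invariant variety $Z\subset\PP(U)$ such that $X$ is an irreducible
component of $Z\cap\PP(V)$ and the general hyperplanes of $V$ lie in a single
$G$-orbit.
\end{theorem}

For surfaces the problem goes back to Fubini~\cite{fub} and Fano~\cite{fano},
and there are modern treatments by Pardini~\cite{p} and L'vovsky~\cite{l}. In
higher dimensions Beauville~\cite{b} dealt with smooth hypersurfaces, while
McKernan~\cite{m} and Pardini~\cite{p} found necessary conditions of a
birational nature. We know of no earlier general characterisation
for~$n\geq3$.

We obtain Theorem~\ref{main} from a sharper statement, which says where the
group is to be found. Let $G_W$ be the identity component of the automorphism
group of the pair $(W,\OO(1))$. It acts on $U_W=H^0(W,\OO(1))$, and this space
contains $V$ unless $X$ is a cone.

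\begin{theorem}\label{dual} Suppose that $X$ is not a cone and satisfies
{\rm(a)}, {\rm(b)}, or~{\rm(c)}. Then $X$ has equivalent sections if and only if
\begin{itemize}\setlength{\itemsep}{0pt}
\item the general hyperplanes of $V$, regarded as subspaces of $U_W$, lie in a
single $G_W$-orbit, or
\item $X$ is one of the four varieties \nn4, \nn5, \nn6, \nn7.
\end{itemize}
If $X^\vee$ is linearly normal, then $X$ has equivalent sections if and only if
its own group of projective automorphisms has a dense orbit on~$\PP^*$.
\end{theorem}

These theorems do not cover every variety, and \S\ref{remarks} says exactly
what is left. In \S\ref{fields} we turn infinitesimal equivalences of sections
into rational vector fields on $W$, and find normal forms at the points where
these fields may have poles. In \S\ref{proofs} we show that there are no poles
in even dimensions. In odd dimensions we remove the poles by passing to a
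branched cover of~$\PP^*$, and this cover leads to the four exceptions.
Theorem~\ref{main} follows in~\S\ref{deduce}. The use of monodromy in this
problem is L'vovsky's~\cite{l}. The link between extensions of $X$ and extra
linear forms on its dual is Zak's~\cite{z1}.

\section{Vector fields and normal forms}\label{fields}
Until \S\ref{deduce} we suppose that $X$ is not a cone, so that $X^\vee$ spans
$\PP^*$. Hats denote affine cones. For $t\in V^*$ put $V_t=\ker t$ and
$X_t=X\cap\PP(V_t)$. At a smooth point $x$, let $N_x\subset V^*$ be the
annihilator of $T_x\hat X$. The conormal variety
$\Lambda\subset\PP(V)\times\PP^*$ is the closure of the set of pairs $(x,\xi)$
with $\xi\in N_x$. It has dimension $N-1$. By biduality, the general fibre of
$q:\Lambda\to X^\vee$ is the linear space of those $x$ that annihilate
$T_\xi\hat X^\vee$. Thus $q$ is birational when $X^\vee$ is a hypersurface. For
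these facts see~\cite{t}.

For general $t$, the divisor $\{t(x)=0\}$ on $\Lambda$, or on its normalisation,
has no component lying over the singular locus of~$X$. Indeed, there are only
finitely many prime divisors over that locus, and a general $t$ vanishes
identically on none of them. By Bertini's theorem this divisor is therefore
irreducible and of multiplicity one.

We need one construction for both $W$ and a branched cover of~$\PP^*$. Let $T$
be a normal projective variety with a finite morphism $\nu:T\to\PP^*$ whose
image spans~$\PP^*$. Let $\hat T$ be the complement of the zero section in
$\nu^*\OO(-1)$, and write $\nu$ also for the map $\hat T\to V^*$. Then
$$U_T=H^0(T,\nu^*\OO(1))\supset V$$
is the space of regular functions on $\hat T$ that are homogeneous of degree
one. The automorphisms of $\hat T$ commuting with scalars form a linear
algebraic group, because $\nu^*\OO(1)$ is ample. Let $G_T$ be its identity
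component. The Lie algebra ${\mathfrak g}_T$ consists of the scale-invariant
regular vector fields on~$\hat T$, and it acts on $U_T$ by differentiation. By
normality, it is enough to check the regularity of a vector field outside
codimension two.

\begin{lemma}\label{field} Suppose that $X$ has equivalent sections, that
$X^\vee$ is a hypersurface, and that $t$ is general. For each $\tau\in V_t^*$
there are $A\in{\mathrm{End}}\,V$ and $H\in U_W$ such that $t\circ A=\tau$ on
$V_t$ and
\begin{equation}\label{key}
\xi(Ax)=t(x)H\quad\mbox{at a general point $(x,\xi)$ of }\Lambda.
\end{equation}
For general $w\in\hat W$, the vector
\begin{equation}\label{v}
v(w)=\nu(w)\circ A-H(w)\,t\ \in V^*
\end{equation}
is tangent to $\hat X^\vee$ at $\nu(w)$.
\end{lemma}
\begin{proof} Fix a general $s$. Let $\Phi$ be the algebraic set of injective
linear maps $\phi:V_s\to V$ with $\phi(X_s)\subset X$. Sending $\phi$ to its
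image defines a dominant morphism $\Phi\to\PP^*$. By generic smoothness, over a
general $t$ there is a smooth point $\phi$ at which this morphism is a
submersion. Since $X_t$ is irreducible, $\phi(X_s)=X_t$.

For a curve $\phi_\epsilon$ in $\Phi$ through $\phi$, extend
$\dot\phi\circ\phi^{-1}:V_t\to V$ to an endomorphism~$A$. The restriction of
$t\circ A$ to $V_t$ is the velocity of the moving hyperplane, so it may be
prescribed. If $x\in\hat X_t$ is a smooth point of $\hat X$, then $Ax$ is the
velocity of a curve in $\hat X$, and so $\xi(Ax)=0$ for $\xi\in N_x$. Hence
$H=\xi(Ax)/t(x)$ has no poles on the normalisation of~$\Lambda$. This
normalisation is proper and birational over $W$, so $H\in U_W$. Finally,
(\ref{key}) says that $v(w)$ annihilates $x$, and $x^\perp$ is the tangent space
to~$\hat X^\vee$.
\end{proof}

\begin{lemma}\label{orbit} Suppose that for general $t$ and every
$\tau\in V_t^*$ there is an $A\in{\mathfrak g}_T$ with $AV_t\subset V$ and
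$t\circ A=\tau$ on~$V_t$. Then the general hyperplanes of $V$ lie in a single
$G_T$-orbit.
\end{lemma}
\begin{proof} Regard $\PP^*$ as a subvariety of $\Gr(N,U_T)$. By hypothesis, its
tangent space at a general $V_t$ is tangent to the orbit of~$V_t$. So the rank
of $G_T\times\PP^*\to\Gr(N,U_T)$ at $(1,t)$ is the dimension of that orbit.
Each general orbit is therefore dense in the image, which is irreducible. Two
dense orbits coincide.
\end{proof}

\begin{lemma}\label{section} Suppose that over a general $\xi\in\hat X^\vee$
there is a smooth point $w\in\hat T$ at which $d\nu$ has image
$T_\xi\hat X^\vee$. Let $Z\subset\PP(U_T)$ be the closure of $G_T\cdot X$. For
general $(x,\xi)\in\Lambda$, evaluation at $w$ annihilates $T_x\hat Z$. Moreover,
$X$ is an irreducible component of $Z\cap\PP(V)$, and this intersection is
generically reduced along~$X$.
\end{lemma}
\begin{proof} By generic smoothness, $\hat Z$ is smooth at a general
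$x\in\hat X$, with
$$T_x\hat Z=T_x\hat X+{\mathfrak g}_T\cdot x.$$
Evaluation at $w$ restricts to $\xi$ on $V$, so it annihilates the first
summand. If $v\in{\mathfrak g}_T$, then $(v\cdot x)(w)=\langle d\nu(v(w)),
x\rangle=0$, so it annihilates the second. Letting $\xi$ vary in $N_x$ gives
$T_x\hat Z\cap V=T_x\hat X$.
\end{proof}

For the rest of this section $X$ is smooth and $X^\vee$ is a hypersurface. We
use Picard--Lefschetz theory as in~\cite{agv,lam}.

\begin{lemma}\label{finite} If $X$ has equivalent sections, then the monodromy
group acting on $H^{n-1}(X_t,{\mathbb Q})$ is finite. Each of its elements is
induced by a projective automorphism of a general~$X_t$.
\end{lemma}
\begin{proof} Some subvariety of $\Phi$ is a finite \'etale cover of a dense open
set $\Omega\subset\PP^*\setminus X^\vee$. The family of sections is trivial over
this cover. A loop in $\Omega$ lifts to a path from some $\phi$ to some $\phi'$
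in the same finite fibre, and its monodromy is induced by $\phi'\phi^{-1}$.
Finally, $\pi_1(\Omega)$ maps onto $\pi_1(\PP^*\setminus X^\vee)$.
\end{proof}

\begin{lemma}\label{normal} Let $\Pi\subset\PP^*$ be a general plane and let
$\xi\in\Pi\cap X^\vee$. Then $X_\xi$ has finitely many singular points. There are
co\"ordinates $(a,b)$ on $\Pi$, centred at $\xi$, such that near each of these
points the family of sections has the form
\begin{equation}\label{form}
F(z,a)+b+y_1^2+\cdots+y_{n-1}^2=0,\qquad F(z,0)=z^{\mu+1},
\end{equation}
with $\mu\geq1$ and with $\{\partial F/\partial z=0\}$ a smooth curve. If $X^\vee$
has a cuspidal edge, then $\mu\geq2$ at some such point.
\end{lemma}
\begin{proof} Since $q$ is birational, its fibres of positive dimension lie over
a set of dimension at most $N-3$. Away from this set $\Lambda=W$. A general
$\Pi$ misses this set and is transverse to~$q$.

The image of $dq$ at $(x,\xi)$ lies in $x^\perp$, so transversality gives
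$\Pi\not\subset x^\perp$. We may therefore parametrise $\Pi$ as $\xi+as+bt$,
with $t$ non-zero at the singular points of~$X_\xi$. Put $f=\xi/t$ and $g=s/t$.
Then $q^{-1}(\Pi)$ is the curve $\{df+a\,dg=0\}$. It is smooth, so the Hessian
of $f$ has corank at most one. The splitting lemma with parameter $a$ now
gives~(\ref{form}).

Where $\mu=1$ the map $q$ is an immersion. The image of a cuspidal edge has
codimension two in $\PP^*$, so it meets $\Pi$, and there $\mu\geq2$.
\end{proof}

The map $q^{-1}(\Pi)\to\Pi\cap X^\vee$ is birational. So distinct singular points
of $X_\xi$ give distinct branches of $\Pi\cap X^\vee$, and the nearby singular
sections have a single node. It follows that the vanishing cycles of the
$A_\mu$ singularity (\ref{form}) are vanishing cycles of~$X$. When $\mu\geq2$,
two of them have intersection number~$\pm1$.

\section{Proof of Theorem~\protect\ref{dual}}\label{proofs}
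Suppose that $X$ has equivalent sections. We show that one of the two
alternatives holds, and leave the easy converse to~\S\ref{deduce}.

\paragraph{Duals of higher codimension.} Suppose that $X^\vee$ is not a
hypersurface. The fibres of $q$ then have positive dimension, so the divisor
$\{t(x)=0\}$ maps onto~$X^\vee$. For general $t$, restriction to $V_t$ identifies
the conormal spaces of $X$ along $X_t$ with those of~$X_t$. Hence $X_t^\vee$ is
the projection of $X^\vee$ from the point~$t$. This projection is finite and
birational, because $t$ is general and $X^\vee$ has codimension at least two.
Thus $\hat W$ is the normalisation of the punctured cone over $X_t^\vee$, for
every general~$t$.

An equivalence $\phi:V_s\to V_t$ of two general sections therefore lifts to an
automorphism of $\hat W$, whose action on $U_W$ extends~$\phi$. The group of
these automorphisms has finitely many components, so the first alternative
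holds.

\paragraph{Duals without cuspidal edge, and linearly normal duals.} From now on
$X^\vee$ is a hypersurface. By Lemma~\ref{field}, formula (\ref{v}) defines a
scale-invariant rational vector field $v$ on~$\hat W$. It is regular wherever
$W$ is smooth and $\nu$ is an immersion. If there is no cuspidal edge, then
$v\in{\mathfrak g}_W$. Since
\begin{equation}\label{action}
v\cdot x=Ax-t(x)H\quad\mbox{for }x\in V,
\end{equation}
this field agrees with $A$ on $V_t$, and Lemma~\ref{orbit} gives the first
alternative.

If instead $X^\vee$ is linearly normal, then $H\in V$. By (\ref{key}), the
endomorphism (\ref{action}) of $V$ is tangent to~$\hat X$. It generates
automorphisms of $X$, hence of $\hat W$, and Lemma~\ref{orbit} applies again.
When $U_W=V$, the group $G_W$ acts by projective automorphisms of $X^\vee$ and
so of~$X$. This proves case~(c), and the last sentence of the theorem.

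\paragraph{Even dimensions.} We may now suppose that $X$ is smooth and that
$X^\vee$ has a cuspidal edge. By Lemma~\ref{normal} there are vanishing cycles
with $\langle\delta,\delta'\rangle=\pm1$. If $n$ were even, the intersection form
would be skew, and the Picard--Lefschetz transformation
$\gamma\mapsto\gamma\pm\langle\gamma,\delta\rangle\delta$ would have infinite
order. This contradicts Lemma~\ref{finite}. So the proof is finished for even~$n$.

\paragraph{A branched cover.} Now $n$ is odd and the root system has rank at
least two. Suppose that it has type $A_{r-1}$, so that $r\geq3$. (For $n=3$ we
prove at the end of this section that the type is always~$A$.) The monodromy
group is the symmetric group ${\mathfrak S}_r$, and its reflections are the
transpositions.

Let $\nu:B\to\PP^*$ be the normal cover of degree $r$ with this monodromy. It is
unramified away from $X^\vee$, and has one simple ramification point over a
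general point of~$X^\vee$. So its ramification divisor $R$ is irreducible, with
normalisation~$W$. For a general plane $\Pi$, let $S=\nu^{-1}(\Pi)$, an
irreducible normal surface. Put $R_S=R\cap S$, and let $h$ be the pull-back to
$S$ of a line.

\begin{lemma}\label{surface} For general $\Pi$, the surface $S$ and the curve
$R_S$ are smooth, and $K_S+2h$ is ample.
\end{lemma}
\begin{proof} Let $\xi\in\Pi\cap X^\vee$. Since $n-1$ is even, the Milnor lattice
of (\ref{form}) is, up to the sign of its form, the root lattice $A_\mu$ on the
$\mu+1$ solutions of $F(z,a)+b=0$. The local monodromy permutes these
solutions. Different singular points of $X_\xi$ give orthogonal subsystems
of~$A_{r-1}$.

A subsystem $A_\mu$ of $A_{r-1}$ consists of the roots supported on some $\mu+1$
letters, and orthogonal subsystems use disjoint sets of letters. Also, an
isomorphism between two systems $A_\mu$ comes, up to sign, from a bijection of
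letters. Near $\xi$, therefore, $S$ has the same monodromy as the disjoint union
of some unramified sheets and of the covers
$$\{(z,a,b):F(z,a)+b=0\}\longrightarrow\{(a,b)\},$$
one for each singular point. A normal cover is determined by its monodromy. The
displayed surfaces are smooth, and so are their ramification curves
$\{\partial F/\partial z=0\}$. This proves the first assertion. Note that
$R_S\sim K_S+3h$.

Ampleness is an open condition, so suppose that it fails for all general~$\Pi$.
We have $h^2=r\geq3$. By the cone theorem and the classification of extremal
rays on surfaces~\cite{km}, $S$ is a $\PP^1$-bundle whose fibres $f$ have
$h\cdot f=1$. Then $R_S\cdot f=1$. The fibre through a general $w\in R_S$ maps
isomorphically onto a line. This line is tangent to $X^\vee$ at $\nu(w)$,
because its direction lies in the image of~$d\nu$.

Now let $\ell$ be a general tangent line of $X^\vee$, with direction $e$, and let
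$w$ be the ramification point over its point of contact. Near $w$ the curve
$\nu^{-1}(\ell)$ has the form
$$z^2=Q(e)\sigma^2+{\mathrm O}(\sigma^3),$$
where $Q$ is the second fundamental form of~$X^\vee$. We have just seen that one
of its two branches lies on a curve of degree one over~$\ell$. The rank of $Q$ is
the dimension of the Gauss image of $X^\vee$, which is $n\geq2$. So $Q$ is not a
square, and the pairs consisting of such a line and a branch form an
irreducible variety. Hence both branches lie on curves of degree one.

Through a general point of $R_S$ we thus have two distinct curves $C_1,C_2$ on
$S$ with $h\cdot C_i=1$. They move with the point, so $C_i^2\geq0$ and
$(C_1+C_2)^2\geq2$. The Hodge index theorem gives $2h^2\leq4$, a contradiction.
\end{proof}

\begin{lemma}\label{cover} The restriction $U_B\to U_W$ is onto, and the general
hyperplanes of $V$ lie in a single $G_B$-orbit.
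\end{lemma}
\begin{proof} Let $H\in U_W$. Since $R_S$ is smooth, it is isomorphic to the
preimage of $\Pi$ in $W$, so $H$ gives a section of $h$ on~$R_S$. By Kodaira's
vanishing theorem,
$$H^1(S,h-R_S)=H^1(S,-K_S-2h)=0.$$
So this section extends to~$S$.

It follows that, for a general line $\ell$, the curve $\nu^{-1}(\ell)$ carries a
section $H_\ell$ of $\nu^*\OO(1)$ that agrees with $H$ at the ramification
points. There are at least $2r-2>r$ of these points, so $H_\ell$ is unique and
depends rationally on~$\ell$. Two general lines through a general point span a
general plane, so their sections agree over that point. The $H_\ell$ are
therefore the restrictions of one rational section $\tilde H$ on~$B$. The curves
$\nu^{-1}(\ell)$ meet each prime divisor of $B$ at general points, so $\tilde H$
has no poles. This proves the first assertion.

Take $A$ and $H$ from Lemma~\ref{field}, and use $\tilde H$ in (\ref{v}) to define
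$v$ at every point of~$\hat B$. Where $\nu$ is \'etale, $v$ lifts to a regular
vector field. At a general point of $\hat R$, the map $\nu$ is given by
$(z,y)\mapsto(u,y)$ with $u=z^2$. Write
$v=\alpha\,\partial/\partial u+\sum\beta_i\,\partial/\partial y_i$, with
coefficients that are regular functions of $(z,y)$. Lemma~\ref{field} says that
$\alpha$ vanishes when $z=0$. So the lift
$$\frac{\alpha}{2z}\frac{\partial}{\partial z}
  +\sum\beta_i\frac{\partial}{\partial y_i}$$
is regular, and $v\in{\mathfrak g}_B$. Formula (\ref{action}) holds with
$\tilde H$ in place of $H$, and Lemma~\ref{orbit} finishes the proof.
\end{proof}

\paragraph{The four exceptions.} Write $U=U_B$ and $G=G_B$. Let $Z$ be as in
Lemma~\ref{section}, which applies with $w\in\hat R$. We suppose that the first
alternative of the theorem fails, and identify~$X$. Then the automorphism group
of $X$ has no dense orbit on $\PP^*$, so
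$$k=\dim U/V\geq1.$$
Also $R$ is not $G$-invariant. Otherwise $G$ would act on $\hat W$, compatibly
with the restriction $U\to U_W$, and the first alternative would hold.

Let $B'\subset\PP(U^*)$ be the image of~$B$. It has codimension $k$ and projects
finitely onto~$\PP^*$. Since ${\mathfrak S}_r$ is primitive and $k\geq1$, the map
$B\to B'$ is birational, so $\deg B'=r$. Moreover, $B'$ is not a cone.
Otherwise the branch divisor $X^\vee$ would be a cone, and $X$ would lie in a
hyperplane.

\begin{lemma}\label{delpezzo} We have $r=k+2$. For general $t$, the stabiliser
$G_t$ of $V_t$ acts irreducibly on $U/V_t$, and the orbit of $V_t$ is open in
$\Gr(N,U)$. Furthermore, $\dim Z=n+k$, the set $Z\cap\PP(V)$ is $X$, and
$Z^\vee=B'$.
\end{lemma}
\begin{proof} The fibre $\nu^{-1}(t)$ gives $r$ distinct points of
$M=\PP(V_t^\perp)\cong\PP^k$. We claim that they span~$M$. Let $x_1,\dots,x_N$ be
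a general basis of $V_t$ and put $B_j=\{x_1=\cdots=x_j=0\}\subset B$. By
Bertini's theorem each $B_j$ is normal, and it is irreducible for $j<N$. If
$u\in U$ vanishes on $B_j$, then $u/x_j$ is regular on $B_{j-1}$, hence constant.
By descending induction, any $u$ that vanishes on $B_N$ lies in~$V_t$. This
proves the claim.

A loop of general hyperplanes lifts to a path in~$G$. Hence $G_t$ realises every
permutation of our $r$ points by a projectivity of~$M$. In particular, any
$k+1$ of them are independent. If $r\geq k+4$, a transposition would fix a
projective frame, which is impossible. If $r=k+3$, the points lie on a unique
rational normal curve, on which ${\mathfrak S}_r$ acts faithfully. The stabiliser
${\mathfrak S}_{r-1}$ of a point is then cyclic, contrary to $r\geq4$. If $r=k+1$,
then $B'$ has minimal degree. It has dimension and degree at least three and is
not a cone, so it is a smooth rational normal scroll~\cite{eh}. This
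contradicts the ampleness of $K_S+2h$. Thus $r=k+2$.

So $G_t$ acts on $M$ through the standard representation of ${\mathfrak S}_r$, and
it is irreducible on~$U/V_t$. Consider those $u\in U/V_t$ for which
$V_t^*\otimes u$ is tangent to the orbit of~$V_t$. They form a $G_t$-invariant
subspace containing $V/V_t$. Hence the orbit is open.

Consequently $Z\cap\PP(V_t)$ is a general linear section of~$Z$. It has $X_t$ as
a component, so by Bertini's theorem it equals $X_t$, and $\dim Z=n+k$. Every
component of $Z\cap\PP(V)$ has dimension at least $n$, and its general hyperplane
section lies in~$X$. So $Z\cap\PP(V)=X$. Finally, $Z$ and $X$ have the same
codimension. Lemma~\ref{section} therefore shows that a general tangent
hyperplane to $Z$ at a general $x\in X$ is evaluation at a point of~$R$. So
$Z^\vee$ is the image of the closure of $G\cdot R$, which is~$B'$.
\end{proof}

We now use Fujita's classification of the non-degenerate varieties whose degree
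exceeds their codimension by two (\cite{fuj}, see also~\cite{bs}). Such a
variety is either a birational projection of a variety of minimal degree from
an outside point, or is normal and arithmetically Gorenstein. In the second
case, if it is not a cone and has degree at least six, then its dimension is at
most four. The first case does not occur for $B'$, because $U$ is the complete
linear system on its normalisation. So $B=B'$ is arithmetically Gorenstein.

Observe also that $N\geq5$. Otherwise $X$ is a smooth hypersurface in $\PP^4$,
and then its monodromy has type $A_1$ or $E_6$, or is infinite. Thus $r$ is $3$,
$4$, or~$5$.

\medskip\noindent{\em The case $r=3$.} Here $V$ is a hyperplane in~$U$. The orbit
of $V_t$ has dimension~$2N$. If the orbit of $V$ had dimension at most $N$, then
the stabiliser of $V$ would move $V_t$ in a family of dimension~$N$. The
automorphism group of $X$ would then have a dense orbit on~$\PP^*$. So the orbit
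of $V$ is open, and $X$ is a general hyperplane section of~$Z$.

As $X$ is smooth, $Z$ has finitely many singular points, none in~$\PP(V)$. The
connected group $G$ fixes each of them. Each would therefore give a $G_t$-fixed
point of $\PP(U/V_t)$, and there is no such point. So $Z$ is smooth, of
dimension at least four, and its dual is a cubic hypersurface.

Zak's classification of smooth varieties of codegree three
\cite[Chapter~IV, \S5]{z2} now says that $Z$ is $\PP^2\times\PP^2$, $\Gr(2,6)$, or
the Cayley plane, or an isomorphic projection of one of these from a point. For
a projection, $U^*$ is the trace-free part of a cubic Jordan algebra. Its
quadratic and cubic invariants are both preserved up to scale by $G$, which
prevents an open orbit on~$\PP(U^*)$. Hence $X$ is \nn5, \nn6, or~\nn7.

\medskip\noindent{\em The case $r=4$.} Here $B$ is the base locus of a pencil of
quadrics $Q_s:U^*\to U$, $s\in\PP^1$. This pencil restricts on $M$ to the pencil
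of conics through four points, where $G_t$ acts through ${\mathfrak S}_3$ with no
fixed point. Any member of the pencil of less than maximal rank would be fixed
by the connected group~$G$. So the rank is constant.

By Kronecker's normal form, the pencil is a sum of blocks
$\sum_{i=1}^\epsilon e_i(s_0f_{i-1}+s_1f_i)$. Here $\epsilon\geq1$, since $B$ is
not a cone. Let $2\rho$ be the common rank, and let $E\subset U$ be spanned by
all the $e_i$. Then $\dim E=\rho$, and $E$ is the intersection of the images of
the~$Q_s$. The dual $Z_s$ of $\{Q_s=0\}$ is a smooth quadric of dimension
$2\rho-2$ that contains~$\PP(E)$. Put
$$\tilde Z=\{(s,z):z\in Z_s\}\subset\PP^1\times\PP(U).$$

A general point of $\{Q_s=0\}$ can be moved into $B$ by adding a vector of
$\ker Q_s$. So $(b,s)\mapsto(s,Q_sb)$ maps the conormal variety of $B$ dominantly
to~$\tilde Z$. Hence $\tilde Z$ maps onto $B^\vee=Z$, with irreducible general
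fibres. The fibres are finite away from $\PP(E)$, so $\tilde Z\to Z$ is
birational. Thus $n=2\rho-3$ and $\rho\geq3$.

Let $\tilde X\subset\tilde Z$ be the preimage of $\PP(V)$. It is cut out by two
equations, so its components have dimension at least~$n$. Since $V_t$ is general,
$\PP(E\cap V)$ has dimension $\rho-3$. Its preimage $\PP^1\times\PP^{\rho-3}$ is
non-empty and has dimension at most $n-2$. A general point of $X$ is a general
point of $Z$, so $\tilde X$ is irreducible and birational to~$X$. By Zariski's
main theorem, the exceptional locus of $\tilde X\to X$ is exactly
$\PP^1\times\PP^{\rho-3}$. But the exceptional locus of a birational morphism onto
a smooth variety has pure codimension one. So this case does not occur.

\medskip\noindent{\em The case $r=5$.} By the theorem of Buchsbaum and
Eisenbud~\cite{be}, $B$ is defined by the Pfaffians of a $5\times5$ skew matrix
of linear forms. It is not a cone and $N\geq5$, so it is $\Gr(2,5)$ or a
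hyperplane section of $\Gr(2,5)$. By uniqueness of the minimal resolution, its
projective automorphisms come from ${\mathrm{PGL}}_5$. The stabiliser of a
hyperplane in this group has dimension $15$ or~$18$. It cannot have an open
orbit on $\Gr(5,9)$, which has dimension~$20$. So $B=\Gr(2,5)$, and $Z=B^\vee$ is
again this Grassmannian. Then $X$ is a smooth section of $Z$ by a $\PP^6$, which
is~\nn4.

\paragraph{Threefolds.} It remains to show that the type is $A$ when $n=3$. Let
$Y$ be a general hyperplane section, and let $P\subset H^2(Y,{\mathbb Q})$ be
spanned by the roots. The monodromy group acts irreducibly on $P$ and trivially
on~$P^\perp$. Since $P$ is a negative definite Hodge substructure, it has type
$(1,1)$, and so $h^{2,0}(Y)=h^{2,0}(X)$. The adjunction sequence and Kodaira's
vanishing theorem give
$$h^0(K_X+Y)=h^0(K_X)+h^{2,0}(Y)-h^{2,0}(X)=h^0(K_X).$$
As $Y$ is very ample, this forces $h^0(K_X+Y)=0$. By Sommese's adjunction theory
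(\cite{so}, \cite[Chapter~7]{bso}), this vanishing implies that $Y$ is
birationally ruled, or that $X$ is a $\PP^1$-bundle over a smooth surface with
lines as fibres.

Suppose that $P$ lies in the span of some disjoint $(-1)$-curves $e_i$ that are
permuted by the monodromy. Then each reflection is a transposition and each root
is some $e_i-e_j$, so the type is~$A$. This disposes of the $\PP^1$-bundles, for
which $Y$ is the blow-up of the base at distinct points.

So let $Y$ be ruled. A complex linear algebraic group has a finite subgroup
that meets all its components. By Lemma~\ref{finite}, then, there is a finite
group $\Gamma$ of automorphisms of $Y$ that induces exactly the monodromy group.
Run the $\Gamma$-equivariant minimal model programme \cite[\S2.2]{km}. At each
step, $P$ lies either in the span of the contracted curves or in the cohomology
of the new surface. In the first case we are done. So we may suppose that the
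roots descend to a del Pezzo surface or to a conic bundle. They are orthogonal
to the canonical class, which is invariant.

On a del Pezzo surface of degree at least five, all irreducible root systems
have type~$A$. In degree at most four, any root is $e_1-e_2$ for a suitable
presentation as a blow-up of $\PP^2$ at points $p_1,p_2,\dots$. An automorphism
inducing its reflection would descend to a projectivity that exchanges
$p_1,p_2$ and fixes $p_3,p_4,p_5$. This is impossible, because it would preserve
the smooth conic through these five points and fix three points on it.

On a conic bundle, let $e_i,e_i'$ be the components of the singular fibres and
put $\epsilon_i=(e_i-e_i')/2$. The roots are orthogonal to the fibre, so they have
the form $\pm\epsilon_i\pm\epsilon_j$. If the type is not $A$, it is $D_p$ with
$p\geq4$. Then $\Gamma$ induces all permutations of $p$ points of the base curve.
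In a finite group of automorphisms of a smooth curve, the stabiliser of a point
is cyclic, so it cannot map onto ${\mathfrak S}_{p-1}$. The type is therefore~$A$.

\section{Proof of Theorem~\protect\ref{main}}\label{deduce}
Suppose first that $U$, $G$, and $Z$ are given. For general $t$, the variety $X_t$
is an irreducible component of $Z\cap\PP(V_t)$. Fix a general~$s$. Since $V_t$
and $V_s$ lie in one orbit, $X_t$ is projectively equivalent to one of the
finitely many components of $Z\cap\PP(V_s)$. For each component, the set of such
$t$ is constructible. One of these sets contains a dense open set, so $X$ has
equivalent sections.

Each alternative of Theorem~\ref{dual} supplies such data. For the first, take
$U=U_W$, let $G$ be the image of $G_W$, and take $Z$ from Lemma~\ref{section}. For
the second, use the table in~\S\ref{results}. This completes the proof of
Theorem~\ref{dual}.

Conversely, let $X$ have equivalent sections. If $X$ is a cone, entry \nn1 of
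the table supplies the data. Otherwise Theorem~\ref{dual} applies, and we have
just seen that either of its alternatives supplies them.\hfill$\Box$

\section{Remarks on the remaining cases}\label{remarks}
For smooth $X$ with normal bundle ${\mathcal N}$, pushing forward from $\Lambda$
gives $U_W=H^0(X,{\mathcal N}(-1))$. So a smooth variety with equivalent sections
escapes Theorems~\ref{main} and~\ref{dual} only if all of the following hold:
\begin{itemize}\setlength{\itemsep}{0pt}
\item its dimension is odd and at least five;
\item its type is $D$ or $E$;
\item $h^0(X,{\mathcal N}(-1))>N+1$.
\end{itemize}
We know no such variety, but we have not proved that there is none. The
difficulty is in Lemma~\ref{surface}. Outside type $A$, the reflections in two
orthogonal roots can move the same sheets of a cover. The ramification divisor
then crosses itself, and $H$ need not descend to it.

For singular $X$, the case left open is that of a dual hypersurface which has a
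cuspidal edge and is not linearly normal.

Curves are excluded throughout, and are treated in~\cite{l}. An elliptic normal
curve, for example, has equivalent sections, since a general section is a
projective frame. Its cover $B$ is a scroll over the curve. This is the
possibility that the hypothesis $n\geq2$ rules out in Lemma~\ref{surface}.

\end{document}
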